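\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Sph}{{\mathbb{S}}}

\begin{document}
\title{Growth of Borsuk--Ulam Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it AMS $2020$ Subject classification\/}:\quad
Primary 55M20, 55P91, 55Q55, 55S40.}

\begin{abstract}
The Borsuk--Ulam function of a compact Lie group records how far an
equivariant map between representation spheres without fixed points
can lower the dimension. We show that this function grows linearly for
tori and finite abelian $p$-groups, is unbounded but sublinear for
finite nonabelian $p$-groups, and is bounded for all other groups. The
sublinear estimate comes from a vanishing theorem in stable
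cohomotopy, followed by a desuspension far below the stable range.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a nontrivial compact Lie group, and let $V$ and $W$ be
finite dimensional orthogonal representations with $V^G=W^G=0$. Many
existence proofs in geometry and in critical point theory rest on the
fact that there is no equivariant map of unit spheres $S(V)\to S(W)$
if $W$ is too small in comparison with $V$. For $G=\Z_2$ the
Borsuk--Ulam Theorem says that such a map forces $\dim W\geq\dim V$,
and the same is true for tori and for elementary abelian $p$-groups
(see \cite{Ba2}). In order to treat other groups, T. Bartsch
\cite{Ba2} introduced the {\bf Borsuk--Ulam function} $b_G$. Its value
$b_G(n)$ is the least dimension of a representation $W$ as above such
that $S(W)$ receives a $G$-map from some $S(V)$ with $\dim V\geq n$.
This function is nondecreasing, and identity maps show that
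$b_G(n)\leq n+\mathrm{const}$. Recall that $G$ is $p$-{\sl toral\/} if
its identity component $T$ is a torus and $G/T$ is a $p$-group.

\medskip
\textbf{Weak Borsuk--Ulam Theorem} (Bartsch \cite{Ba2}){\bf :}
\textit{If $G$ is a finite $p$-group, then $b_G(n)\to\infty$. If $G$
is not $p$-toral for any prime $p$, then $b_G$ is bounded.}
\medskip

\noindent
\textsc{Quantitative forms of the theorem. }
The first assertion depends on Carlsson's proof of the Segal
Conjecture \cite{Ca} and gives no rate of growth. Neither assertion
covers the infinite $p$-toral groups. One is therefore left with the
following:

\medskip\noindent
\textbf{Growth Question:} \textit{For which $G$ is there a constant
$c>0$ such that every $G$-map $S(V)\to S(W)$ satisfies
$\dim W\geq c\,\dim V$? In particular, is there one for every finite
$p$-group? For which $G$ is $b_G$ at least unbounded?}
\medskip

Cyclic $p$-groups are well understood. Linear lower bounds come from
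$K$-theory (see \cite{Ba1} and, more recently, M. C. Crabb \cite{Cr}).
For groups of order $p^2$, S. Stolz \cite{St} and D. M. Meyer
\cite{Me} constructed maps which divide the dimension by roughly $p$.
I. Nagasaki \cite{Na} proved that the inequality $\dim W\geq\dim V$
fails for every finite group which is not elementary abelian. For a
fixed $p$-group these constructions lower the dimension by at most a
constant factor, and to our knowledge the existence of $c$ has not
been decided for any nonabelian $p$-group. Among infinite groups, maps
which lower the dimension are known for the products $S^1\times\Z_p$
from work of Crabb and Nagasaki. Our treatment of these products uses
representations of the same kind, and we claim no priority for that
case.

\medskip\noindent
\textsc{The formal framework. }
It is convenient to attach a number to each $G$-space. For $G=\Z_2$
this is the level studied in \cite{St}.

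\textbf{Main Definition. }
The {\bf level} $\ell_G(X)$ of a $G$-space $X$ is the least dimension
of a representation $W$ with $W^G=0$ for which there is a $G$-map
$X\to S(W)$. We abbreviate $\ell_G(S(V))$ to $\ell_G(V)$, so that
$$
b_G(n)~~=~~\min\,\{\,\ell_G(V)~:~V^G=0,~\dim V\geq n\,\}.
$$
All dimensions and ranks are real, and $mW$ is the direct sum of $m$
copies of $W$.

\medskip\noindent
\textsc{Statements of results. }
The first theorem answers the Growth Question.

\begin{thm}
Let $G$ be a nontrivial compact Lie group.
\begin{itemize}
\item[(i)] If $G$ is a torus or a finite abelian $p$-group, then
$b_G(n)\geq cn$ for some $c>0$.

\item[(ii)] If $G$ is a finite nonabelian $p$-group, then
$b_G(n)\to\infty$ but $b_G(n)/n\to 0$.

\item[(iii)] In all other cases $b_G$ is bounded.
\end{itemize}
\end{thm}

Part (i) is an easy consequence of known methods. The main point is
the sublinearity in (ii), which has the following more precise form.
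We write $G'$ for the commutator subgroup.

\begin{thm}
Let $G$ be a finite $p$-group. There is a function
$\varepsilon(n)=o(n)$ such that every representation $V$ with $V^G=0$
satisfies
$$
\ell_{G/G'}(V^{G'})~~\leq~~\ell_G(V)~~\leq~~
\ell_{G/G'}(V^{G'})+\varepsilon(\dim V).
$$
In particular, if $G/G'$ is elementary abelian, then
$\ell_G(V)=\dim V^{G'}+o(\dim V)$.
\end{thm}

This will be deduced from a statement about free actions.

\begin{thm}
Let $G$ be a finite $p$-group, and let $W$ be a representation such
that $W^A\neq 0$ for every abelian subgroup $A$. There is a function
$m(d)=o(d)$ such that every free $G$-{\rm CW} complex of dimension at
most $d$ admits a $G$-map to $S(m(d)W)$.
\end{thm}

For example, let $G$ be the quaternion group $Q_8$ and let $W$ be the
sum of its three nontrivial real characters. Then the three nontrivial
real line bundles over the space form $S^{4n-1}/Q_8$ have a total of
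$o(n)$ sections with no common zero. By Bartsch's theorem, a bounded
number of sections does not suffice.

The infinite groups not covered by Bartsch's theorem are handled by
the next result.

\begin{thm}
Let $G$ be a disconnected compact Lie group whose identity component
is a nontrivial torus. Then $b_G$ is bounded. In particular, this
holds for $O(2)$ and $\mathrm{Pin}(2)$.
\end{thm}

\noindent
\textsc{Outline of this paper. }
Section 2 contains elementary facts about levels and the lower bound
for abelian groups. In Section 3 we show that the stable obstruction
to the maps in Theorem 3 vanishes, and in Section 4 we desuspend this
conclusion. Section 5 treats two families of infinite groups. The
theorems are proved in Section 6, and Section 7 comments on the rate
of growth.

The plan of the argument resembles that in the work of S. Kwasik and
R. Schultz \cite{KS} on another least dimension problem, namely that
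of finding the least $k$ for which two fake lens spaces become
homeomorphic after multiplication by $\R^k$. They encode their problem
in a stable cohomotopy class on a skeleton of a classifying space, and
they then find the least dimension by asking how far this class
desuspends. Their desuspensions are produced by multiplication by $p$,
through the theorem of Cohen, Moore and Neisendorfer \cite{CMN}. Our
class is an Euler class in twisted stable cohomotopy, and the object
to be desuspended is a null homotopy of it. We do not use \cite{CMN}
itself. Its place is taken by multiplication by the Euler class in
Section 4, and by the power maps of a torus in Section 5.

\section{Elementary Results on Levels}

The facts in this section are standard ({\it cf.} \cite{Ba1},
\cite{Ba2}). The proofs are short, so we include them.

\begin{lem}\label{cover}
Let the compact metrizable $G$-space $X$ be the union of invariant
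open sets $O_1,\ldots,O_k$, and let $f_i:O_i\to S(W_i)$ be $G$-maps.
Then there is a $G$-map $X\to S(W_1\oplus\cdots\oplus W_k)$. In
particular, $\ell_G(V_1\oplus V_2)\leq\ell_G(V_1)+\ell_G(V_2)$.
\end{lem}

\begin{proof}
Take an invariant partition of unity $\{\rho_i\}$ subordinate to the
covering, and normalize the nowhere zero map
$(\rho_1f_1,\ldots,\rho_kf_k)$. For the last statement, cover
$S(V_1\oplus V_2)$ by the sets $\{v_1\neq0\}$ and $\{v_2\neq 0\}$.
\end{proof}

We shall usually apply this as follows. If $h:S(V)\to U$ is a $G$-map
to a representation, and some invariant open set containing
$h^{-1}(0)$ maps equivariantly to $S(W)$, then $S(V)$ maps
equivariantly to $S(U\oplus W)$.

\begin{lem}\label{hered}
If $K$ is a proper closed normal subgroup of $G$, then
$b_G\leq b_{G/K}$. If $H$ is a nontrivial closed subgroup of finite
index, then $b_G\leq [G:H]\cdot b_H$.
\end{lem}

\begin{proof}
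The first statement is clear. For the second, extend an $H$-map
$S(V)\to S(W)$ radially to a norm preserving map $f:V\to W$. View
$\mathrm{Ind}_H^GV$ as the space of $H$-maps $G\to V$. Composition
with $f$ is a $G$-map $\mathrm{Ind}_H^GV\to\mathrm{Ind}_H^GW$ which
vanishes only at the origin, and
$(\mathrm{Ind}_H^GW)^G\cong W^H=0$.
\end{proof}

\begin{prop}\label{abelian}
Let $G$ be a finite abelian $p$-group, and suppose that $V^G=W^G=0$.
If there is a $G$-map $S(V)\to S(W)$, then $\dim W\geq\dim V/|G|^2$.
\end{prop}

\begin{proof}
The join of the map with itself is a $G$-map
$S(V\otimes\C)\to S(W\otimes\C)$. Some nontrivial character $\chi$
occurs in $V\otimes\C$ with multiplicity $n\geq\dim V/|G|$. Let $K$ be
its kernel, so that $C=G/K$ is cyclic, say of order $p^j$. By
restriction we obtain a $C$-map $S(n\chi)\to S(W_1)$, where
$W_1=(W\otimes\C)^K$. Hence the Euler class $\lambda_{-1}(W_1)$
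vanishes in
$$
K^0_C(S(n\chi))~~=~~R(C)/(1-\chi)^n.
$$
Evaluate characters on a generator of $C$, and let $\zeta$ be the
value of $\chi$. We find that $(1-\zeta)^n$ divides, in $\Z[\zeta]$, a
product of at most $\dim W$ factors $1-\zeta^a$. These factors are
nonzero because $W_1^C=0$, and so each has valuation at most $p^{j-1}$
at the prime $1-\zeta$. Therefore $n\leq p^{j-1}\dim W$.
\end{proof}

The next observation will reduce Theorem 2 to a question about free
actions.

\begin{lem}\label{singular}
For each finite group $G$ there is a representation $U$ with $U^G=0$
and the following property. If $V^K=0$ for all normal subgroups
$K\neq 1$, then there is a $G$-map $h:S(V)\to U$ such that $G$ acts
freely on $h^{-1}(0)$.
\end{lem}

\begin{proof}
Let $G$ act by conjugation on the set $\mathcal{S}$ of its nontrivial
subgroups, and let $U$ be the orthogonal complement of the fixed
vectors in $\R^{\mathcal{S}}$. Define $h(v)$ to be the projection to
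$U$ of the function $H\mapsto\mathrm{dist}(v,V^H)$. If $h(v)=0$, this
function is constant on conjugacy classes. If in addition $v$ were
fixed by some $H\neq 1$, it would be fixed by all conjugates of $H$,
and hence by the normal subgroup they generate. This is excluded by
the hypothesis.
\end{proof}

\textbf{Notation.} We write $B_d$ for the $d$-skeleton of a CW model
of $BG$, which we take to be a finite complex if $G$ is finite. The
vector bundle over $BG$ associated to $W$, or any restriction of it,
is denoted by $\xi_W$. Cellular approximation of classifying maps
gives the following principle:

\begin{itemize}
\item[$(*)$] {\sl If $\xi_W$ has a nowhere zero section over $B_d$,
then every free $G$-{\rm CW} complex $X$ with $\dim X/G\leq d$ admits
a $G$-map to $S(W)$.}
\end{itemize}

\noindent
We shall use without comment the fact that smooth $G$-manifolds are
$G$-CW complexes \cite{Il}.

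\section{Euler Classes in Stable Cohomotopy}

Let $\xi$ be a vector bundle over a finite complex $B$. Its {\bf stable
Euler class} $\gamma(\xi)$ is the fiberwise stable homotopy class of
the inclusion $B\times S^0\to S^\xi$ of the zero and infinity sections
into the fiberwise one point compactification (see \cite{CJ}).
Equivalently, it is a map
$$
\gamma(\xi):B^{-\xi}~\longrightarrow~\Sph
$$
from the Thom spectrum of $-\xi$ to the sphere spectrum. It vanishes
if $\xi$ has a nowhere zero section. The class $\gamma(\xi\oplus\eta)$
is the composite of $\gamma(\xi)\wedge\gamma(\eta)$ with the diagonal
$B^{-\xi-\eta}\to B^{-\xi}\wedge B^{-\eta}$. If $\xi$ is complex, the
Thom isomorphism identifies the image of $\gamma(\xi)$ in
$MU^0(B^{-\xi})$ with the usual Euler class of $\xi$ in $MU^*(B)$.

We first show that the classes of interest are nilpotent in complex
cobordism. The argument is Quillen's descent to the flag manifold
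\cite{Qu}, in the form used in \cite{HKR} and \cite{MNN}.

\begin{prop}\label{MU}
Let $G$ be a finite group, and let $W$ be a complex representation
with $W^A\neq0$ for all abelian subgroups $A$. There is an integer
$c\geq1$ such that the Euler class of $\xi_{cW}$ vanishes in
$MU^*(B_d)$ for every $d$.
\end{prop}

\begin{proof}
Embed $G$ in a unitary group $U(k)$, and let $F=U(k)/T^k$ be the
manifold of complete flags. Each isotropy group $A$ of $G$ on $F$ lies
in a conjugate of $T^k$ and is therefore abelian. Since $W^A\neq0$,
every orbit has an invariant neighborhood which maps equivariantly to
$S(W)$. By compactness and Lemma \ref{cover}, there is a $G$-map
$F\to S(cW)$ for some $c$.

It follows that $\xi_{cW}$ has a nowhere zero section after pulling
back to the flag bundle over $B_d$ with fiber $F$. By the splitting
principle, the projection of this bundle induces an injection in
$MU^*$.
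\end{proof}

Let $I$ be the fiber of the unit $\Sph\to MU$. A class in $\pi_*(X)$
has {\sl Adams--Novikov filtration\/} at least $s$ if it lifts to
$\pi_*(I^{\wedge s}\wedge X)$. We shall use the following consequence
of the Nilpotence Theorem \cite{DHS}, which is due to M. Hopkins and
J. Smith. See \cite{Ma} and Appendix B of \cite{BHS}, and compare
\cite{HPS}. It is often stated for $BP$, and the version for $MU$
follows from the ring map $MU\to BP$.

\medskip
\textbf{Vanishing Curve Theorem:} \textit{For each prime $p$ there is
a function $f(d)=o(d)$ with the following property. If $X$ is the
$p$-localization of a finite spectrum with no cells of negative
dimension, then every class in $\pi_d(X)$ of Adams--Novikov filtration
at least $f(d)$ is zero.}
\medskip

We may assume that $f(d)$ is an integer and that $f(d)\geq2$.

\begin{prop}\label{stable}
Let $G$ be a finite $p$-group, let $W$ and $c$ be as in Proposition
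{\rm\ref{MU}}, and let $d\geq1$. Then the sum $\xi$ of $f(d)$ copies
of $\xi_{cW}$ satisfies $\gamma(\xi)=0$ over $B_d$.
\end{prop}

\begin{proof}
Write $B=B_d$. By Proposition \ref{MU} the map $\gamma(\xi_{cW})$
lifts to $I$. By the product formula, $\gamma(\xi):B^{-\xi}\to\Sph$
lifts to $I^{\wedge f(d)}$. The cells of $B^{-\xi}$ have dimension at
most $d$, so the shifted Spanier--Whitehead dual
$X=\Sigma^dD(B^{-\xi})$ has no cells of negative dimension. We may
regard $\gamma(\xi)$ as a class in $\pi_d(X)$ of filtration at least
$f(d)$. Hence it vanishes after localization at $p$.

It remains to check that $\gamma(\xi)$ is annihilated by a power of
$p$. Let $\pi:\widetilde B\to B$ be the principal $G$-covering. The
bundle $\pi^*\xi$ is trivial of positive rank, so
$\pi^*\gamma(\xi)=0$. Applying the transfer gives
$u\cdot\gamma(\xi)=0$, where $u=\pi_!(1)$ lies in the stable
cohomotopy ring $\pi^0(B_+)$. Since $B$ is a connected finite complex,
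$u-|G|$ is nilpotent. Thus $u$ is a unit once $p$ is inverted.
\end{proof}

\section{Desuspension Results}

The vanishing of $\gamma(\xi)$ is known to yield a nowhere zero
section if the dimension of the base is less than about twice the
rank. In Proposition \ref{stable} the rank is $o(d)$, which is far
outside this range. We shall show that each additional copy of $\xi$
doubles the range in which a section exists.

It is necessary to allow fibers other than spheres. All fiberwise
constructions below are understood in the homotopy invariant sense. For
a space $F$, let $SF$ be the mapping cone of $F_+\to S^0$. This is the
unreduced suspension of $F$, based at one pole, and it comes with a
map $S^0\to SF$. For a fibration $E\to B$, let $\gamma(E)$ be the
fiberwise stable class of these maps. Then
$\gamma(S(\xi))=\gamma(\xi)$. There is a natural equivalence
$S(F*F')\simeq SF\wedge SF'$ under $S^0$, and so the fiberwise join
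satisfies
\begin{equation}\label{join}
\gamma(E*_BE')~~=~~\gamma(E)\wedge\gamma(E').
\end{equation}

The following lemma is well known (see \cite{KW}).

\begin{lem}\label{meta}
Let $E\to B$ be a fibration with $(k-1)$-connected fibers, where
$k\geq2$. If $\gamma(E)=0$, then $E$ has a section over the
$(2k-1)$-skeleton of $B$.
\end{lem}

\begin{proof}
For a fiber $F$, let $P(F)$ be the space of paths in
$\Omega^\infty\Sigma^\infty SF$ which join the two poles. By
Freudenthal's theorem, the map from $F$ to the space of paths between
the poles of $SF$ is $(2k-1)$-connected, and the map
$SF\to\Omega^\infty\Sigma^\infty SF$ is $(2k+1)$-connected. Hence the
natural map $F\to P(F)$ is $(2k-1)$-connected. A null homotopy of
$\gamma(E)$ is a section of the fibration with fibers $P(F)$, and over
the $(2k-1)$-skeleton it lifts to $E$.
\end{proof}

\begin{prop}\label{desusp}
Let $\xi$ be a vector bundle of rank $r\geq3$ over a finite complex
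$B$, and suppose that $\gamma(\xi)=0$. If $N\geq 1$ and
$2^{N-1}r\geq\dim B$, then $N\xi$ has a nowhere zero section.
\end{prop}

\begin{proof}
We prove by induction on $N$ that $S(N\xi)$ has a section over the
skeleton of dimension $2^{N-1}r$. For $N=1$ we apply Lemma \ref{meta}
with $k=r-1$ and note that $2r-3\geq r$.

Suppose that $S(N\xi)$ has a section over the $l$-skeleton $B^{(l)}$,
where $l=2^{N-1}r$. Replace the inclusion $B^{(l)}\to B$ by a
fibration $E\to B$. Its fibers are $(l-1)$-connected, and the given
section determines a map $E\to S(N\xi)$ over $B$. Taking the join with
$S(\xi)$, we obtain a map over $B$
$$
E*_BS(\xi)~\longrightarrow~S(N\xi)*_BS(\xi)~~=~~S((N+1)\xi).
$$
The fibers of $E*_BS(\xi)$ are $r$-fold suspensions of those of $E$,
so they are $(l+r-1)$-connected. By (\ref{join}) and the hypothesis,
$\gamma(E*_BS(\xi))=0$. Lemma \ref{meta} now gives a section of
$E*_BS(\xi)$, and hence of $S((N+1)\xi)$, over the skeleton of
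dimension $2(l+r)-1$. This number is at least $2l$.
\end{proof}

\section{Extensions of Tori}

Throughout this section $p$ is a prime, $C=\Z_p$, and $\chi$ is a
faithful complex character of $C$. We consider two semidirect products
$G=T\rtimes C$, each with a complex representation $U$ such that
$U^T=0$ and $U^C\neq0$.

\begin{itemize}
\item[(A)] $G=S^1\times C$, and $U=L$ is the standard character of
$S^1$.

\item[(B)] $G=\Gamma_p$ is the subgroup of $U(p)$ generated by the
torus $T$ of diagonal matrices of determinant one and the cyclic
permutation matrices, and $U=\C^p$. Note that $\Gamma_2\cong O(2)$.
\end{itemize}

In both cases there are surjective endomorphisms
$\varphi_q(t,g)=(t^q,g)$ of $G$ for $q\geq1$. Put
$W_q=\varphi_q^*(U\oplus\chi)$. Then $W_q^G=0$, and the dimension of
$W_q$ does not depend on $q$.

\begin{prop}\label{power}
For every $d$ there is a $q$ such that $\xi_{W_q}$ has a nowhere zero
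section over $B_d$.
\end{prop}

\begin{proof}
Take $BC$ to be a subcomplex of $BG$. It is a retract, and each
$\varphi_q$ induces a cellular self-map of $BG$ which is the identity
on $BC$. We call these maps and their composites {\sl power maps}.

\textbf{Claim:} \textit{If $M$ is a finitely generated abelian group,
then the torsion subgroup of $H^j(BG,BC;M)$ is annihilated by some
power map.}

To see this, consider the spectral sequence
$$
H^a(C;\widetilde H^b(BT;M))~\Longrightarrow~H^{a+b}(BG,BC;M).
$$
Only even $b\geq2$ occur, and $\varphi_q$ acts on the row $b$ as
multiplication by $q^{b/2}$. Thus $H^j(BG,BC;M)$ has a finite
filtration such that $\varphi_q$ acts on each quotient by a positive
power of $q$. The same holds for the induced filtration of the torsion
subgroup. If $q$ is the order of this finite subgroup, then
$\varphi_q$ acts nilpotently on it. This proves the claim.

Now let $\xi=\xi_{W_1}$. Its sphere bundle has fiber $S^{2k-1}$ for
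some $k\geq 2$, and the structure group $U(k)$ is connected, so the
coefficient systems below are constant. A unit vector in $U^C$ defines
a section over $BC$. We show by induction on $l$ that, for some power
map $\Phi$, this section extends to a section of $S(\Phi^*\xi)$ over
$BC\cup B_l$. The case $l=0$ is trivial. Given such a section, its
obstruction class lies in
$$
H^{l+1}\left(BG,BC;\pi_l(S^{2k-1})\right).
$$
This class has finite order. If $l\neq 2k-1$, the coefficient group is
finite by Serre's theorem. If $l=2k-1$, the relative group injects
into $H^{2k}(BG;\Z)$, and the obstruction maps to the Euler class of
$\Phi^*\xi$. The latter is a multiple of $c_1(\chi)$, which has order
$p$.

By the claim, the obstruction class vanishes after we pull back the
bundle and the section by a further power map. After a change on the
$l$-cells outside $BC$, the section then extends over
$BC\cup B_{l+1}$. This completes the induction. Finally, each bundle
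$\Phi^*\xi$ is isomorphic to some $\xi_{W_q}$.
\end{proof}

\begin{prop}\label{caseA}
If $G=S^1\times C$, then $b_G(n)\leq6$ for all $n$.
\end{prop}

\begin{proof}
Let $V=\bigoplus_{i=1}^nL^{p^i}\otimes\chi$, and define a $G$-map
$$
h:S(V)\longrightarrow L^{p^{n+1}},\qquad
h(v)~=~\sum_{i=1}^n v_i^{\,p^{n+1-i}}.
$$
The zeros of $h$ lie in the invariant open set $O$ of points with at
least two nonzero coordinates. Suppose that $(t,g)$ fixes a point with
$v_i\neq0$ and $v_j\neq0$, where $i<j$. Then
$t^{p^i}\chi(g)=t^{p^j}\chi(g)=1$. The first equation gives
$t^{p^j}=1$, and the second then gives $g=1$. Thus all isotropy groups
in $O$ lie in the kernel $K$ of $\varphi_{p^n}$.

It follows that $G/K\cong G$ acts freely on the finite dimensional
complex $O/K$. By Proposition \ref{power} and $(*)$, there is a
$G$-map $O\to S(W_{qp^n})$ for some $q$. Lemma \ref{cover} now gives
$\ell_G(V)\leq 2+4$.
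\end{proof}

\begin{prop}\label{caseB}
If $G=\Gamma_p$, then $b_G(n)\leq5p+1$ for all $n$.
\end{prop}

\begin{proof}
Let $V=nU$. We write its points as $(v_1,\ldots,v_p)$ with
$v_i\in\C^n$, the indices being taken mod $p$. Let $R$ be the quotient
of the permutation representation $\R^p$ of $C$ by the constants. Let
$U'$ be $\C^p$, where $C$ permutes the coordinates cyclically and $T$
acts on the $i$-th coordinate by $t_i/t_{i+1}$. These characters of
$T$ are nontrivial, so $(R\oplus U')^G=0$. Using the Hermitian inner
product, define a $G$-map
$$
h:S(V)\longrightarrow R\oplus U',\qquad
h(v)~=~\bigl(\,(|v_i|)_i\,,\;(\langle v_i,v_{i+1}\rangle)_i\,\bigr).
$$
Suppose that $h(v)=0$. Then the $v_i$ have equal nonzero lengths, so
no nontrivial element of $T$ fixes $v$. If an element outside $T$
fixed $v$, then all the $v_i$ would be proportional, since $p$ is
prime. This contradicts $\langle v_1,v_2\rangle=0$.

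Hence $h^{-1}(0)$ lies in the open subset of $S(V)$ on which $G$ acts
freely. By Proposition \ref{power} and $(*)$, this subset maps to some
$S(W_q)$. Lemma \ref{cover} gives
$\ell_G(V)\leq(p-1)+2p+(2p+2)$.
\end{proof}

\section{Proofs of Theorems 1--4}

We begin with finite groups.

\begin{proof}{\sf (Theorem 3)}\quad
Apply Proposition \ref{stable} to $W\otimes\C=2W$. We obtain a bundle
$\xi$ over $B_d$ with $\gamma(\xi)=0$, which is the sum of $2cf(d)$
copies of $\xi_W$. Its rank $r=2cf(d)\dim W$ is at least $4$, and
$r/d\to0$ as $d\to\infty$. Let $N$ be the least positive integer with
$2^{N-1}r\geq d$, and put $m(d)=2cf(d)N$. By Proposition \ref{desusp}
and $(*)$, every free $G$-CW complex of dimension at most $d$ maps to
$S(m(d)W)$. For large $d$ we have $r\leq d$, and then
$$
\frac{m(d)\dim W}{d}~~=~~\frac{Nr}{d}~~\leq~~
\frac rd\left(2+\log_2\frac dr\right).
$$
The right hand side tends to zero.
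\end{proof}

\begin{proof}{\sf (Theorem 2)}\quad
Let $V_1,\ldots,V_k$ be the irreducible complex representations of $G$
of complex dimension greater than one. We first show that
\begin{equation}\label{irred}
\ell_G(nV_j)~~=~~o(n)\qquad\hbox{for each }j.
\end{equation}
For this purpose we may divide $G$ by the kernel of $V_j$, and so
assume that $V_j$ is faithful. The group $G$ is then nonabelian. If
$K\neq1$ is normal, then $V_j^K$ is a proper subrepresentation and
hence zero. Lemma \ref{singular} gives a $G$-map $h:S(nV_j)\to U$,
with $U$ independent of $n$, whose zeros lie in the open set $O$ on
which $G$ acts freely.

Let $W$ be the reduced regular representation. Then $W^G=0$, while
$W^H\neq0$ for every proper subgroup $H$, and in particular for every
abelian subgroup. By Theorem 3 there is a $G$-map $O\to S(m(d)W)$ with
$d=n\dim V_j$. Lemma \ref{cover} gives
$$
\ell_G(nV_j)~~\leq~~\dim U+m(n\dim V_j)\dim W,
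$$
which proves (\ref{irred}).

Now return to the original group, and let $V$ have dimension $n$. The
orthogonal complement of $V^{G'}$ embeds in its complexification, and
hence in $nV_1\oplus\cdots\oplus nV_k$. By Lemma \ref{cover} the upper
bound of the theorem holds with $\varepsilon(n)=\sum_j\ell_G(nV_j)$.
The lower bound holds because a $G$-map $S(V)\to S(W)$ restricts to a
$G/G'$-map $S(V^{G'})\to S(W^{G'})$. If $G/G'$ is elementary abelian,
then $\ell_{G/G'}(V^{G'})=\dim V^{G'}$ by the Borsuk--Ulam Theorem for
such groups.
\end{proof}

\begin{proof}{\sf (Theorem 4)}\quad
Let $T$ be the identity component. By Lemma \ref{hered} we may pass to
a subgroup of finite index and assume that $G/T=C$ has prime order
$p$. By the same lemma and Propositions \ref{caseA} and \ref{caseB},
it suffices to show that $G$ maps onto $S^1\times C$ or onto
$\Gamma_p$.

{\it Case\/} $(i)$: Some nontrivial character $\lambda$ of $T$ is
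invariant under $C$. Then $G/\ker\lambda$ is a central extension of
the cyclic group $C$ by $S^1$. It is therefore abelian, and it splits
because $S^1$ is divisible.

{\it Case\/} $(ii)$: No nontrivial character is invariant. Then the
product of the $p$ conjugates of any character of $T$ is trivial.
Choose $g\in G\smallsetminus T$ and a nontrivial character $\lambda$,
and put $\mu=\lambda^p$. The element $g^p\in T$ commutes with $g$, so
all conjugates of $\lambda$ agree on it. Hence $\mu(g^p)=1$.

In the basis $\{g^i\otimes1\}$ of $\mathrm{Ind}_T^G\mu$, the element
$g$ therefore acts by a cyclic permutation matrix, and $T$ acts by
diagonal matrices of determinant one. The conjugates of $\mu$ span a
nonzero $\Q[C]$-module without invariants, which has dimension at
least $p-1$. So $T$ maps onto the identity component of $\Gamma_p$,
and $G$ maps onto $\Gamma_p$.
\end{proof}

\begin{proof}{\sf (Theorem 1)}\quad
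Part (i) follows from the Borsuk--Ulam Theorem for tori and
Proposition \ref{abelian}. In (ii), the function $b_G$ is unbounded by
Bartsch's theorem. A nonabelian group has an irreducible complex
representation $V_1$ of complex dimension greater than one, and
$b_G(n)\leq\ell_G(nV_1)=o(n)$ by (\ref{irred}).

In (iii), if $G$ is not $p$-toral for any $p$, then Bartsch's theorem
applies. A $p$-toral group which is neither a torus nor finite
satisfies the hypotheses of Theorem 4.
\end{proof}

\section{Comments on the Rate of Growth}

For a nonabelian $p$-group our proof gives an estimate of the form
$$
b_G(n)~~\leq~~a\,f(d)\,\log\left(2+\frac{d}{f(d)}\right),
\qquad d=n\dim V_1,
$$
where $a$ depends only on $G$, and $f$ is the function in the
Vanishing Curve Theorem. Any explicit bound for $f$ therefore gives one
for $b_G$, and a lower bound for $b_G$ gives one for $f$. We have not
determined the exact order of growth of $b_G$ in case (ii) of Theorem
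1, even for $Q_8$, and we do not know whether the logarithmic factor
which comes from Proposition \ref{desusp} is needed.

In Section 5 the dimension of the target is bounded, but its weights
grow with $n$. Thus Theorem 4 is consistent with the Borsuk--Ulam
theorems for $p$-toral groups in which the target sphere is held fixed
({\it cf.} \cite{BCP}).

\end{document}
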